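\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The mCH equation beyond wave breaking]{The Modified Camassa--Holm Equation beyond Wave Breaking: Continuation of the Riemann--Hilbert Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q53; Secondary: 35D30, 35B44, 37K15}
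\keywords{Modified Camassa--Holm equation, wave breaking, weak solutions, convex integration}

\begin{abstract}
The Riemann--Hilbert method solves the modified Camassa--Holm equation
\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},
\]
in a parametric form, which can become multivalued when the wave breaks. We prove that for every bounded initial datum with $m(\cdot,0)\ge0$, and in particular for step-like data, the equation has a global Lipschitz weak solution that coincides with the parametric one wherever the latter is single-valued. If the folds disappear, this solution regains its smoothness. Two natural refinements are shown to be impossible. After a nondegenerate breaking, no solution with $m\ge0$ ever returns to the parametric solution. Moreover, there are data for which every weak solution that follows the single-valued part must create energy. This answers questions of Karpenko, Shepelsky and Teschl.
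\end{abstract}
\maketitle

\section{Introduction}

Karpenko, Shepelsky and Teschl \cite{KST22,KST25} have applied the Riemann--Hilbert (RH) method to the Cauchy problem for the modified Camassa--Holm (mCH) equation,
\begin{subequations}\label{mch}
\begin{align}
&m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m=u-u_{xx},\qquad x\in\R,\quad t>0,\\
&u(x,0)=u_0(x),
\end{align}
\end{subequations}
with $m_0=u_0-u_0''>0$ and with $u_0$ tending to positive constants $A_1$ and $A_2$ as $x\to-\infty$ and $x\to+\infty$. The method delivers the solution in the parametric form
\begin{equation}\label{param}
x=X(y,t),\qquad u=\hat u(y,t).
\end{equation}
Under decay and spectral hypotheses, these functions are shown in \cite{KST25} to exist for all $t\ge0$. They yield a classical solution of \eqref{mch} only while $\alpha=X_y$ is positive. When $\alpha$ reaches zero, $u_{xx}$ blows up. When $\alpha$ becomes negative, the curve \eqref{param} has several branches over the \emph{fold set}
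\begin{equation}\label{Omega}
\Omega=\{(x,t):\ t>0,\ X(y,t)>x>X(z,t)\text{ for some }y<z\}.
\end{equation}

The last section of \cite{KST25} suggests that a fold may appear at a time $t_1$ and disappear at a time $t_2$, and asks three questions. Does the parametric evolution have a meaning in between? Is there a single-valued continuation, selected from the branches, in a suitable weak sense? Does it agree with the classical solution that reappears after $t_2$? What is at stake is whether the inverse scattering transform says anything about the equation after the first breaking. These questions are the subject of this paper.

For the Camassa--Holm equation, wave breaking is passed by the conservative solutions of Bressan and Constantin \cite{BC}, and these are the ones described by spectral theory; see \cite{EK} for multipeakons. For the mCH equation, breaking was established in \cite{GLOQ}, and multivalued solitons appear in \cite{BKS,M}. Global weak solutions with decaying data were constructed by Zhang \cite{Z16} and by Gao and Liu \cite{GL17,GL18}. Peakons obeying a different, energy conserving, law of motion were studied by Chang and Szmigielski \cite{CS} and by Gao \cite{G}. To our knowledge, none of these solutions has been related to \eqref{param} after a fold has formed. The difficulty is that the equation is nonlocal. Whatever is put in place of a fold acts at once on the solution outside it.

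We work with two classes of data.

\begin{assumption}\label{ass:gen}
The function $u_0$ is bounded, and $m_0=u_0-u_0''$ is a nonzero nonnegative measure. Equivalently, $u_0=\frac12e^{-|\cdot|}*m_0$ with $m_0\ge0$ and $0<\sup_xm_0([x,x+1])<\infty$.
\end{assumption}

\begin{assumption}\label{ass:step}
In addition, $m_0$ is a positive $C^2$ function with limits $A_1>0$ at $-\infty$ and $A_2>0$ at $+\infty$, and $m_0-A_1\in L^1(\R^-)$, $m_0-A_2\in L^1(\R^+)$.
\end{assumption}

No condition is placed on the spectrum or on the order of $A_1$ and $A_2$. For smooth $u$, the flux $(u^2-u_x^2)m$ equals
\begin{equation}\label{J}
J[u]=u^3+uu_x^2-\bigl(u^2u_x-\tfrac13u_x^3\bigr)_x .
\end{equation}
This leads to the usual notion of weak solution, cf.\ \cite{GLOQ}.

\begin{definition}\label{def:weak}
A continuous function $u$ is a \emph{weak solution} of \eqref{mch} if $u$ and $u_x$ are bounded on bounded time intervals, $u(\cdot,0)=u_0$, and $u_t-u_{xxt}+J[u]_x=0$ in the sense of distributions.
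\end{definition}

Applying $(1-\partial_x^2)^{-1}$ shows that $u_t$ is bounded as well, so weak solutions are Lipschitz on bounded time intervals.

Our main result, Theorem~\ref{thm:main}, states that under Assumption~\ref{ass:gen} \emph{there is a global weak solution which coincides exactly with the parametric solution outside $\Omega$}. Thus the positivity condition of \cite{KST25} can be dropped, and the RH formulas describe a solution of \eqref{mch} for all time, at every point where they give a single value. The solution can be taken arbitrarily close to the explicit function
\begin{equation}\label{ubar}
\bar u(x,t)=\frac12\int e^{-|x-X(y,t)|}\dd y,
\end{equation}
which is the alternating sum of the branches of \eqref{param}.

Inside $\Omega$ the derivative of this solution oscillates, and the solution is not unique. Two further results show that the natural ways of excluding such behavior are incompatible with the RH solution. By Theorem~\ref{thm:rigid}, if step-like data break in a nondegenerate way at time $t_1$, then \emph{no solution with $m\ge0$ agrees with the parametric solution at any time $T>t_1$}, even if agreement is only required for large $|x|$. This covers both laws of motion for peaks mentioned above, and it rules out cutting the loops off the curve. By Theorem~\ref{thm:energy}, a fold can indeed appear and then disappear, for any $A_1,A_2>0$. In these examples \emph{every weak solution that follows the parametric one outside $\Omega$ creates energy}.

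Alternating sums of branches go back to Brenier's averaged multivalued solutions of scalar conservation laws \cite{Br}. The passage from a subsolution to a solution is convex integration, in the form developed in \cite{DM,DS}. The new point is a rearrangement identity, Proposition~\ref{prop:sort}. It shows that the error made by $\bar u$ has the sign needed for convex integration and is nonzero precisely on $\Omega$. The proof of Theorem~\ref{thm:rigid} uses the Lax pair to pass from agreement at two times to agreement at all intermediate times, in the spirit of \cite{Z92}.

In Section~\ref{sec:2} we construct the parametric solution. Section~\ref{sec:3} contains the rearrangement identity, and Section~\ref{sec:4} the construction of weak solutions. Solutions with nonnegative momentum are treated in Section~\ref{sec:5}, and temporary folds in Section~\ref{sec:6}. Two auxiliary lemmas are proved in Appendix~\ref{app}.

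\begin{notations*}
We write $C_b$ for the bounded continuous functions, $X_\#\mu$ for the image of a measure $\mu$ under $X$, and $\sigma_3=\operatorname{diag}(1,-1)$. The section of $\Omega$ at time $t$ is $\Omega_t$. Values of $y$ are called \emph{labels}. Constants $C$ may depend on the data and on the time interval.
\end{notations*}

\section{Existence of the solution in the $(y,t)$ scale}\label{sec:2}

Let Assumption~\ref{ass:gen} hold, and let $Y_0$ be a distribution function of $m_0$. On the interval $\mathcal I=(Y_0(-\infty),Y_0(+\infty))$ put $X_0(y)=\inf\{x:Y_0(x)>y\}$. This function is nondecreasing and right-continuous, and $(X_0)_\#\mathrm dy=m_0$. For any $X$ with $X-X_0$ bounded, define
\begin{equation}\label{PQ}
Q(y)=\int_{z<y}e^{X(z)}\dd z,\quad P(y)=\int_{z>y}e^{-X(z)}\dd z,\quad q=e^{-X}Q,\quad p=e^XP,\quad F=pq .
\end{equation}
For $X=X_0$ we have $p+q=2u_0(X_0)$. Hence $p$ and $q$ are bounded in terms of $\|X-X_0\|_\infty$, and $F=PQ$ is Lipschitz with $F_y=p-q$.

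\begin{proposition}\label{prop:global}
The problem
\begin{equation}\label{ode}
X_t=F,\qquad X(\cdot,0)=X_0,
\end{equation}
has a unique solution with $X-X_0\in C^1(\R;C_b(\mathcal I))$. There is a constant $\Lambda$ such that $0\le X_t\le\Lambda$ for all $y$ and $t$.
\end{proposition}

\begin{proof}
The map $X-X_0\mapsto F$ is Lipschitz on bounded subsets of $C_b(\mathcal I)$, so it suffices to bound $F$ along a local solution. On $L^2(\mathcal I)$ consider the operators
\[
(H\varphi)(y)=\int_{z<y}e^{(X(z)-X(y))/2}\varphi(z)\dd z,\qquad \mathcal A=Hq-qH^*,\qquad \mathcal B=pH-H^*p .
\]
Their kernels are $O(e^{-|X_0(y)-X_0(z)|/2})$. By the Schur test they are bounded and $C^1$ in $t$. The operators $\mathcal A$ and $\mathcal B$ are skew-adjoint.

Divide the kernels of $\mathcal AH$ and $H\mathcal B$ by $e^{(X(z)-X(y))/2}$. For $z>y$ both quotients equal $-Q(y)P(z)$. For $z<y$ they equal
\[
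\int_z^yq\dd s-F(y)\qquad\text{and}\qquad\int_z^yp\dd s-F(z),
\]
and their difference is $2(F(z)-F(y))$. Therefore $H_t=\frac14(\mathcal AH-H\mathcal B)$. It follows that $H(t)$ differs from $H(0)$ by unitary factors, so that $\Lambda=\|H\|^2$ is constant.

Fix $y$ and take $\varphi=e^{X/2}\mathbf 1_{z<y}$ and $\psi=e^{-X/2}\mathbf 1_{z>y}$, the usual test functions for Hardy's inequality \cite{Mu}. Then $\langle H\varphi,\psi\rangle=F(y)$ and $\|\varphi\|\|\psi\|=F(y)^{1/2}$. Thus $F\le\Lambda$.
\end{proof}

We set $\hat u=(p+q)/2$ and $\hat v=(p-q)/2$, and call $(X,\hat u)$ the \emph{parametric solution}. Under Assumption~\ref{ass:step} we have $\mathcal I=\R$, and $\alpha=X_y$ satisfies
\begin{equation}\label{sys}
\alpha_t=p-q,\qquad p_y=\alpha p-1,\qquad q_y=1-\alpha q,\qquad \alpha(y,0)=\frac1{m_0(X_0(y))}.
\end{equation}
In particular, $\hat u_y=\alpha\hat v$ and $\hat v_y=\alpha\hat u-1$, and $\alpha$, $\alpha_y$, $\alpha_{yy}$ are continuous in $(y,t)$. The system \eqref{sys} is the compatibility condition of the Lax pair
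\begin{equation}\label{lax}
\Psi_y=\frac12\begin{pmatrix}-\alpha&\lambda\\-\lambda&\alpha\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}\lambda^{-2}&-q/\lambda\\p/\lambda&-\lambda^{-2}\end{pmatrix}\Psi .
\end{equation}

\begin{remark}
Up to the factor $A_2$ in the normalization of $y$, \eqref{sys} is the system solved in \cite{KST25}, where $p$ and $q$ are denoted by $\gamma$ and $-\beta$. Take any solution of \eqref{sys} with $p,q$ bounded on bounded time intervals, such as the one given by the RH problem, and let $X=X_0+\int_0^tpq\dd s$. Integrating the equations for $p$ and $q$ gives \eqref{PQ}. So it is the solution of Proposition~\ref{prop:global}.
\end{remark}

\begin{lemma}\label{lem:far}
Let $(\alpha,p,q)$ be a bounded solution of the three equations in \eqref{sys} on $[R,\infty)\times[0,T]$, with $\alpha(y,0)\to1/A$ as $y\to+\infty$, where $A>0$. Then $(\alpha,p,q)\to(1/A,A,A)$ uniformly in $t$. If the convergence is exponential at $t=0$, it is exponential for all $t$. The same holds at $-\infty$ and for negative times.
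\end{lemma}

\begin{proof}
With $\beta=\alpha-1/A$ we have $(p-A)_y=(p-A)/A+\beta p$ and $(q-A)_y=-(q-A)/A-\beta q$. Hence
\[
|p-A|+|q-A|\le Ce^{-(y-R)/A}+C\int_R^\infty e^{-|y-z|/A}|\beta(z,t)|\dd z .
\]
Since $\beta_t=p-q$, Fatou's lemma and Gronwall's inequality give $\limsup_{y\to\infty}|\beta(y,t)|=0$. The limit is uniform because $\beta$ is Lipschitz in $t$. For the exponential rate, apply Gronwall's inequality to $\sup_y\min(e^{\theta y},n)|\beta(y,t)|$ with small $\theta>0$, and let $n\to\infty$.
\end{proof}

Thus, for step-like data, $\Omega$ is bounded in each strip $0\le t\le T$.

\section{From the parametric solution to a subsolution}\label{sec:3}

Let $\bar u$ be given by \eqref{ubar}. It is continuous, and its $x$-derivative is
\[
\bar v(x,t)=-\frac12\int\sgn(x-X(y,t))\,e^{-|x-X(y,t)|}\dd y .
\]
By Proposition~\ref{prop:global},
\begin{equation}\label{ubarbounds}
|\bar v|\le\bar u,\qquad e^{-\Lambda t}u_0\le\bar u(\cdot,t)\le e^{\Lambda t}u_0\qquad(t\ge0).
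\end{equation}
If $X(\cdot,t)\le x$ to the left of $y$, $X(y,t)=x$, and $X(\cdot,t)\ge x$ to the right of $y$, then $(x,t)\notin\Omega$ and $\bar u(x,t)=\hat u(y,t)$. More generally, if $X(\cdot,t)-x$ is continuous and is alternately negative and positive on the intervals cut out by its zeros $y_0<\dots<y_{2n}$, then \eqref{PQ} gives
\begin{equation}\label{alt}
\bar u(x,t)=\hat u(y_0,t)-\hat u(y_1,t)+\dots+\hat u(y_{2n},t).
\end{equation}

The momentum of $\bar u$ is $\bar m=X_\#\mathrm dy$. By \eqref{ode},
\begin{equation}\label{cont}
\bar u_t-\bar u_{xxt}+j_x=0,\qquad j=X_\#(F\dd y).
\end{equation}
We now compare $j$ with $J[\bar u]$. Let $\mathcal N$ be the set of $(x,t)$ such that $x$ is an atom of $\bar m(t)$. Its sections are countable, so it is a null set.

\begin{proposition}\label{prop:sort}
There are functions $\rho_\pm\ge0$ such that, for every $t\ge0$,
\begin{equation}\label{key}
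j=J[\bar u]+(1+\partial_x)\rho_++(1-\partial_x)\rho_- .
\end{equation}
They vanish outside $\Omega$, and $\rho_+>0$ in $\Omega$. On bounded time intervals $\rho_\pm\le C\bar u^3$. The functions $\rho_\pm$ and $\bar v$ are continuous at every point outside $\mathcal N$.
\end{proposition}

\begin{proof}
For $\mathbf x=(x_1,x_2,x_3)$ let $\nu(\mathbf x)=e^{x_1-x_3}\delta_{x_2}$, and let $\mathbf x^*$ be the nondecreasing rearrangement of $\mathbf x$. If $u$ is bounded and $m=u-u_{xx}\ge0$, then
\[
J[u]=\frac16\iiint\nu(\mathbf x^*)\dd m(x_1)\dd m(x_2)\dd m(x_3).
\]
For smooth $m$ both sides equal $(u-u_x)(u+u_x)m$. The general case follows by mollification. Indeed, $u$ and $u_x$ converge boundedly almost everywhere, and for a test function $\varphi$ the integrand $\langle\nu(\mathbf x^*),\varphi\rangle$ is continuous and $O(e^{-|x_1|-|x_2|-|x_3|})$. Writing $\mathbf X=(X(y_1,t),X(y_2,t),X(y_3,t))$, we therefore have
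\[
j=\iiint_{y_1<y_2<y_3}\nu(\mathbf X)\dd\mathbf y,\qquad J[\bar u]=\iiint_{y_1<y_2<y_3}\nu(\mathbf X^*)\dd\mathbf y .
\]

Let $S_1$ sort the first two entries of a triple and $S_2$ the last two, so that $\mathbf x^*=S_1S_2S_1\mathbf x$. Direct differentiation gives
\begin{align*}
\nu(\mathbf x)-\nu(S_1\mathbf x)&=(1+\partial_x)k_+(\mathbf x),& k_+(\mathbf x)&=e^{x_1+x_2-x_3-x}\,\mathbf 1_{x_2<x<x_1},\\
\nu(\mathbf x)-\nu(S_2\mathbf x)&=(1-\partial_x)k_-(\mathbf x),& k_-(\mathbf x)&=e^{x_1-x_2-x_3+x}\,\mathbf 1_{x_3<x<x_2}.
\end{align*}
Hence \eqref{key} holds with
\[
\rho_+=\iiint_{y_1<y_2<y_3}\bigl(k_+(\mathbf X)+k_+(S_2S_1\mathbf X)\bigr)\dd\mathbf y,\qquad
\rho_-=\iiint_{y_1<y_2<y_3}k_-(S_1\mathbf X)\dd\mathbf y .
\]

The maps $S_i$ create no new inversions. So if two entries stand in decreasing order at some stage, they are $X(y,t)>X(z,t)$ with $y<z$. This shows that $\rho_\pm=0$ outside $\Omega$. In $\Omega$, the term $k_+(\mathbf X)$ is positive on a set of positive measure, because $X(\cdot,t)$ is right-continuous.

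Since $0\le X-X_0\le\Lambda t$, two entries in decreasing order differ by at most $\Lambda t$. Thus, whenever one of the terms $k_+(\mathbf x)$ is nonzero, $|x_1-x|\le\Lambda t$, $|x_2-x|\le\Lambda t$ and $x_3\ge x-\Lambda t$. The symmetric statement holds for $k_-$. All three integrands are therefore at most $C\prod_ie^{-|x-X(y_i,t)|}$, and $\rho_\pm\le C\bar u^3$.

Finally, the integrands defining $\rho_\pm$ and $\bar v$ are continuous in $(x,t)$ wherever $x$ differs from all the $X(y_i,t)$. Dominated convergence gives the last assertion.
\end{proof}

By \eqref{cont} and \eqref{key}, the linear equation
\begin{equation}\label{lin}
u_t-u_{xxt}+f_x-g_{xx}=0
\end{equation}
is satisfied by $\bar u$ together with
\[
\bar f=\bar u^3+\bar u\bar v^2+\rho_++\rho_-,\qquad \bar g=\bar u^2\bar v-\tfrac13\bar v^3-\rho_++\rho_- .
\]
To a solution $(u,f,g)$ of \eqref{lin} with $u>0$ we attach its \emph{state} $w=(v,a,b)$ and its \emph{defect} $\sigma$ by
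\begin{equation}\label{state}
v=u_x,\qquad f=u^3+ua,\qquad g=u^2v-\tfrac13b,\qquad\sigma=a-v^2 .
\end{equation}
If $w$ lies almost everywhere on the curve $\Gamma(v)=(v,v^2,v^3)$, then $u$ solves the mCH equation. The state of $(\bar u,\bar f,\bar g)$ lies on this curve outside $\Omega$. In $\Omega$ it satisfies
\begin{equation}\label{strict}
0<\bar\sigma\le C\bar u^2,\qquad|\bar b-\bar v^3|\le3\bar u\bar\sigma .
\end{equation}

\section{Existence of weak solutions in the $(x,t)$ scale}\label{sec:4}

A point $(v,a,b)$ with $\sigma>0$ lies on exactly one open chord of $\Gamma$. The endpoints $\Gamma(v_1)$, $\Gamma(v_2)$, with $v_1<v<v_2$, are determined by
\begin{equation}\label{chord}
(v-v_1)(v_2-v)=\sigma,\qquad(v+v_1+v_2)\,\sigma=b-v^3 ,
\end{equation}
and depend continuously on the point. Hence the union $\mathcal U_L$ of the open chords with $-L<v_1<v_2<L$ is an open subset of $\R^3$. On this set $|b-v^3|\le3L\sigma$.

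The set $\Omega$ is open. Let $D$ be a nonempty intersection of $\Omega$ with an open square of the integer lattice. By \eqref{strict} and \eqref{chord}, the chord through $\bar w$ has $|v_i-\bar v|\le6\bar u+\bar\sigma^{1/2}$. So $\bar w\in\mathcal U_L$ on $D$, with $L=C\sup_D\bar u$.

By a \emph{subsolution} we mean a solution $(u,f,g)$ of \eqref{lin} that differs from $(\bar u,\bar f,\bar g)$ by functions in $C_c^\infty(D)$, and has $u>0$ and $w\in\mathcal U_L$ at every point of $D$. The construction has two steps.
\begin{enumerate}[(a)]
\item We add to a subsolution a rapid oscillation along its chords, with a size controlled from below by the defect.
\item We repeat this with almost orthogonal oscillations, which forces the defect to zero.
\end{enumerate}
All norms in this section are those of $L^2(D)$.

\begin{lemma}\label{lem:pert}
For every subsolution $(u,f,g)$ there are subsolutions $(u_n,f_n,g_n)$ such that $u_n\to u$ uniformly, $v_n\to v$ weakly in $L^2(D)$, and $\|v_n-v\|\ge\|\sigma\|/(12L)$.
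\end{lemma}

\begin{proof}
Let $z_0\in D\setminus\mathcal N$. The chord through $w(z_0)$ has direction
\[
e=(1,e_2,e_3)=(1,\ v_1+v_2,\ v_1^2+v_1v_2+v_2^2).
\]
Put $r=\sigma(z_0)/(4L)$. By \eqref{chord}, $v(z_0)$ is at distance at least $2r$ from $v_1$ and $v_2$. Hence the compact segment $w(z_0)+[-r,r]e$ lies in $\mathcal U_L$.

Let $B\subset D$ be a disc centered at $z_0$. Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\int\chi^2\ge|B|/2$, and set
\[
k=u(z_0)e_2,\qquad s=u(z_0)^2-\tfrac13e_3,\qquad\phi=-rn^{-2}\chi\cos\bigl(n(x-st)\bigr).
\]
The triple
\[
(u+\phi_x,\quad f+k\phi_{xx}-\phi_t,\quad g+k\phi_x-\phi_{xt})
\]
solves \eqref{lin}. By \eqref{state}, its state is
\[
w+r\chi\cos\bigl(n(x-st)\bigr)\,\bigl(1,\ k/u,\ 3(u^2-s)\bigr)+O(1/n).
\]
The vector in this formula equals $e$ at $z_0$, and $u$ and $w$ are continuous at $z_0$. So for every sufficiently small $B$ the new triple is a subsolution when $n$ is large.

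We may also require $\sigma^2\le\frac32\sigma(z_0)^2$ on $B$. By Vitali's covering theorem there are finitely many disjoint such discs $B_i$, with centers $z_i$, for which $\sum\sigma(z_i)^2|B_i|\ge\frac12\|\sigma\|^2$. Perturb in all of them. Then $u_n-u=O(1/n)$, $v_n\to v$ weakly, and
\[
\lim_{n\to\infty}\|v_n-v\|^2=\frac12\sum_ir_i^2\int\chi_i^2\ge\frac{\|\sigma\|^2}{128L^2}.
\]
The lemma follows after discarding finitely many $n$.
\end{proof}

\begin{proposition}\label{prop:ci}
For $0<\eps<1$ there is a solution $(u,f,g)$ of \eqref{lin}, equal to $(\bar u,\bar f,\bar g)$ outside $D$, with the following properties. The function $u$ is continuous, $|u-\bar u|\le\eps\bar u$ and $u\not\equiv\bar u$. Almost everywhere in $D$ we have $|u_x|\le L$ and $w=\Gamma(u_x)$.
\end{proposition}

\begin{proof}
Start from $(\bar u,\bar f,\bar g)$. Lemma~\ref{lem:pert} gives subsolutions $(u^k,f^k,g^k)$, $k\ge0$, whose increments $\psi^k=v^{k+1}-v^k$ satisfy
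\[
|u^{k+1}-u^k|\le2^{-k-1}\eps\bar u,\qquad\|\psi^k\|\ge\frac{\|\sigma^k\|}{12L}>0,\qquad\sum_{i<k}|\langle\psi^i,\psi^k\rangle|\le\frac14\|\psi^k\|^2 .
\]
For $l<n$ the last condition implies
\[
\frac12\sum_{l\le k<n}\|\psi^k\|^2\le\|v^n-v^l\|^2\le\frac32\sum_{l\le k<n}\|\psi^k\|^2 .
\]
Since $|v^n|<L$ on $D$, the series $\sum\|\psi^k\|^2$ converges. Therefore $\sigma^k\to0$ and $v^k\to v$ in $L^2(D)$, with $v\ne\bar v$. Also $u^k\to u$ uniformly, and $v=u_x$. As $|b^k-(v^k)^3|\le3L\sigma^k$, we get $a^k\to v^2$ and $b^k\to v^3$ in $L^2(D)$. It remains to pass to the limit in \eqref{lin} and \eqref{state}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $u_0$ satisfy Assumption~\ref{ass:gen}, and let $0<\eps<1$. Then \eqref{mch} has a weak solution $u$ on $\R\times[0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item Outside $\Omega$ we have $u=\bar u$. In particular, if $m_0$ is a positive function, then $u(x,t)=\hat u(y,t)$ whenever $y$ is the only solution of $X(y,t)=x$.
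\item Everywhere $|u-\bar u|\le\eps\bar u$, and on bounded time intervals $u+|u_x|\le Cu_0$.
\end{enumerate}
If $\Omega\ne\emptyset$, there are infinitely many such solutions.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:ci} in every lattice square that meets $\Omega$. The resulting modifications of $(\bar u,\bar f,\bar g)$ solve the linear equation \eqref{lin}, and they vanish outside disjoint sets which form a locally finite family. Add all of them to $(\bar u,\bar f,\bar g)$. The state of the sum lies on $\Gamma$ almost everywhere, both in $\Omega$ and outside it. The bounds in (ii) follow from the choice of $L$ and from \eqref{ubarbounds}. So $u$ is a weak solution satisfying (i) and (ii). If $\Omega\ne\emptyset$, these solutions differ from $\bar u$ and tend to $\bar u$ as $\eps\to0$, so infinitely many of them are distinct.
\end{proof}

For step-like data, Lemma~\ref{lem:far} shows that $u$ is classical for large $|x|$ and keeps the limits $A_1$ and $A_2$. It is classical on the whole line during every time interval on which $\alpha>0$, whatever happened before.

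\section{Solutions with nonnegative momentum}\label{sec:5}

In this section Assumption~\ref{ass:step} is in force. If $m$ is a measure, the product $u_x^2m$ is ambiguous at the atoms of $m$, which are the peaks of $u$. We allow any intermediate value of $u_x$ there.

\begin{definition}\label{def:pos}
A bounded continuous function $u$ on $\R\times[0,T]$ with $u(\cdot,0)=u_0$ is a \emph{solution with nonnegative momentum} if $m(t)=(u-u_{xx})(\cdot,t)\ge0$ for every $t$, and $m_t+(cm)_x=0$ for a Borel function $c$ such that
\[
c(x,t)\in\{u(x,t)^2-s^2:\ u_x(x+0,t)\le s\le u_x(x-0,t)\}.
\]
\end{definition}

By the chain rule for functions of bounded variation, a weak solution with $m\ge0$ is of this kind, with $s^2$ equal to the mean of the square over the jump of $u_x$. The rule of \cite{CS,G}, where $s^2$ is the mean of the two one-sided values of $u_x^2$, is included as well.

We say that the wave \emph{breaks nondegenerately} at $t_1$ if $\alpha>0$ for $0\le t<t_1$, and $\alpha(\cdot,t_1)$ has exactly one zero $y_*$, at which $\alpha_t<0<\alpha_{yy}$.

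\subsection{Clusters}
Let $u$ be a solution with nonnegative momentum, and put $L=2\sup u$. By Lemma~\ref{lem:lag}, $m(t)=Z(\cdot,t)_\#\mathrm dy$, where $Z$ is nondecreasing in $y$ and uniformly Lipschitz in $t$, and $Z(\cdot,0)=X_0$. A tilde marks the quantities \eqref{PQ} formed with $Z$. We have $\tilde p+\tilde q=2u(Z,t)$, so $\tilde F$ is $L$-Lipschitz in $y$. The functions $\tilde p$, $\tilde q$ are uniformly Lipschitz in $t$.

Let $I(y,t)$ be the closure of $\{z:Z(z,t)=Z(y,t)\}$. If this interval has positive length, we call it a \emph{cluster}. Its length is the mass of an atom of $m(t)$, and so is at most $L$. Along a cluster located at $x$, the quantity $(\tilde p-\tilde q)/2$ decreases from $u_x(x-0,t)$ to $u_x(x+0,t)$. At labels outside clusters it equals $u_x(Z,t)$. By Lemma~\ref{lem:lag}, almost every label is \emph{regular}, meaning that
\begin{equation}\label{incl}
Z_t(y,t)=c(Z(y,t),t)\in\tilde F(I(y,t),t)\qquad\text{for a.e. }t .
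\end{equation}

Suppose that no cluster meets an open interval of labels during the times $[0,s)$. Then $Z=X_0+\int_0^t\tilde F$ there for $t\le s$, first for regular labels and then for all labels by monotonicity. Hence $(\tilde\alpha,\tilde p,\tilde q)$, with $\tilde\alpha=Z_y$, is a bounded solution of \eqref{sys} on this rectangle.

The next lemma says that clusters do not arise spontaneously.

\begin{lemma}\label{lem:cluster}
Let $\delta>0$, and let $Z(z,s)-Z(y,s)\ge\delta(z-y)$ for all $y<z$ in an open interval $\mathcal J$. Suppose that a cluster $I_0$ meets $\mathcal J$ at a time $t\in[s,s+\delta/(8L)]$. Then, at some time in $[s,t]$, some cluster $I$ contains an endpoint of $\mathcal J$, and $I_0$ lies within distance $2|I|$ of that endpoint.
\end{lemma}

\begin{proof}
If $I_0\not\subset\mathcal J$, take $I=I_0$. Otherwise choose regular labels $y<z$ inside $I_0$ with $z-y>\frac23|I_0|$. Let $\ell$ be the supremum of the lengths of $I(y,\cdot)$ and $I(z,\cdot)$ over $[s,t]$. By \eqref{incl},
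\[
0=Z(z,t)-Z(y,t)\ge\delta(z-y)-\tfrac18\delta(z-y+2\ell),
\]
so that $\ell>2|I_0|$. Thus $I_0$ meets a cluster $I_1$, at a time in $[s,t]$, with $|I_1|\ge2|I_0|$. Repeat the argument with $I_1$. Since lengths are bounded, we reach a cluster $I_n$ that meets $\mathcal J$ and is not contained in it. The lengths of $I_0,\dots,I_n$ add up to at most $2|I_n|$.
\end{proof}

\subsection{Behavior as $y\to\pm\infty$}

\begin{proposition}\label{prop:two}
Suppose that $u(x,T)=\bar u(x,T)$ for all large $|x|$. Let $s\le T$, and let $\mathcal J$ be an open half-line that meets no cluster during the times $[0,s)$. Then $(Z,\tilde p,\tilde q)=(X,p,q)$ on $\mathcal J\times[0,s]$.
\end{proposition}

\begin{proof}
We treat a right half-line; the other case is the same. Put $\delta=1/(2A_2)$. If large labels belong to no cluster up to some time, then at that time $\tilde\alpha\ge\delta$ for large $y$, by Lemma~\ref{lem:far}. By Lemma~\ref{lem:cluster}, large labels then belong to no cluster for a further time $\delta/(8L)$. After finitely many steps we see that both triples solve \eqref{sys} on $[R,\infty)\times[0,T]$ for large $R$. Both tend to $(1/A_2,A_2,A_2)$, and consequently $Z-X=\int_0^t(\tilde F-F)\to0$ as $y\to+\infty$.

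The measures $m(T)$ and $\bar m(T)$ agree for large $x$. So $Z(y,T)=X(y+y_0,T)$ for large $y$, with a constant $y_0$, and $Z-X\to0$ forces $y_0=0$. Increasing $R$, we have $\tilde\alpha=\alpha$ on $[R,\infty)$ at both $t=0$ and $t=T$.

Let $S_t(y)$ be the transfer matrix from $R$ to $y$ of the first equation in \eqref{lax}. For $t=0$ and $t=T$ it is the same for both triples. Let $M(y)$ and $\tilde M(y)$ be the transfer matrices from $0$ to $T$ of the second equation. Compatibility gives $M(y)S_0(y)=S_T(y)M(R)$, and likewise for $\tilde M$. Hence
\[
\tilde M(R)^{-1}M(R)=S_0(y)^{-1}\,\tilde M(y)^{-1}M(y)\,S_0(y).
\]
As $y\to+\infty$, the product $\tilde M(y)^{-1}M(y)$ tends to the identity. For real $\lambda>1/A_2$, the matrices $S_0(y)^{\pm1}$ stay bounded, because the limiting coefficient matrix has distinct imaginary eigenvalues and $\alpha(\cdot,0)-1/A_2$ is integrable at $+\infty$. Thus $M(R)=\tilde M(R)$ for these $\lambda$, and by analyticity for all $\lambda\ne0$.

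Lemma~\ref{lem:inv} now shows that $(\tilde p,\tilde q)=(p,q)$ at $y=R$ for all $t\in[0,T]$. This holds for every large $R$. On a bounded interval $[y,R]\subset\mathcal J$, the equations for $p_y$ and $q_y$ then give, at each time $t\le s$,
\[
\sup|\tilde p-p|+\sup|\tilde q-q|\le C\sup|\tilde\alpha-\alpha| .
\]
By the equation for $\alpha_t$ and Gronwall's inequality, all these differences vanish. Finally $Z_t=\tilde p\tilde q=X_t$.
\end{proof}

\subsection{Behavior near the breaking point}

\begin{theorem}\label{thm:rigid}
Let $u_0$ satisfy Assumption~\ref{ass:step}, and suppose that the wave breaks nondegenerately at $t_1$. Let $T>t_1$, and let $u$ be any solution with nonnegative momentum on $[0,T]$. Then the set $\{x:u(x,T)\ne\bar u(x,T)\}$ is unbounded. In particular, if the parametric solution is single-valued again at time $T$, then $u(\cdot,T)$ differs from it.
\end{theorem}

\begin{proof}
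Assume that the set is bounded, so that Proposition~\ref{prop:two} applies. We show that shortly after $t_1$ there is a single cluster, outside which $Z=X$, and that this is impossible.

\emph{Step 1.} If $Z=X$ up to a time $s<t_1$, then Lemma~\ref{lem:cluster} with $\mathcal J=\R$ excludes clusters for a little longer, and Proposition~\ref{prop:two} extends the equality. Hence $Z=X$ on $[0,t_1]$.

Choose $r,\eta,\theta>0$ so that, for $t_1\le t\le t_1+\eta\le T$,
\[
\alpha_{yy}>0,\qquad\alpha_t<0,\qquad\tilde F_y=\tilde p-\tilde q\le-\theta\qquad\text{on }N=(y_*-2r,y_*+2r),
\]
and $\alpha>0$ outside $N$. From now on we consider only these times. The function $X(\cdot,t_1)$ has a uniformly continuous inverse, and $|Z(\cdot,t)-X(\cdot,t_1)|\le C\eta$. So the lengths of clusters tend to zero with $\eta$. Apply Lemma~\ref{lem:cluster} to the two half-lines $|y-y_*|>r/2$. For small $\eta$, it shows that all clusters lie in $(y_*-r,y_*+r)$.

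Since $\tilde F$ decreases on $N$, \eqref{incl} shows that
\begin{equation}\label{compress}
t\mapsto Z(z,t)-Z(y,t)\quad\text{is nonincreasing for }y<z\text{ in }N .
\end{equation}
This holds first for regular labels. It implies that $Z$ is continuous on $N$, and so it holds for all labels. In particular, clusters can only grow.

Call a label \emph{free at time $t$} if it belongs to no cluster at that time. A free label $y\in N$ is free at all earlier times. Approximating it by regular labels in \eqref{incl}, we see that $Z_t(y,\cdot)=\tilde F(y,\cdot)$ up to time $t$.

\emph{Step 2.} Let $y\in N$ be free at time $t$, and let $t_1\le s<t$. We claim that an estimate
\begin{equation}\label{flat}
|Z(z,s)-Z(y,s)|\le C(z-y)^2
\end{equation}
cannot hold for all $z$ in a one-sided neighborhood of $y$.

Suppose that it holds on the left; the other side is symmetric. Take a regular $z<y$ close to $y$. The distance $d(\tau)=Z(y,\tau)-Z(z,\tau)$ is positive on $[s,t]$. Let $z'\in[z,y)$ be the right endpoint of $I(z,\tau)$. By \eqref{compress} and \eqref{flat}, $d(\tau)\le C(y-z')^2$. By \eqref{incl}, for almost every $\tau$,
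\[
d'(\tau)\le\tilde F(y,\tau)-\tilde F(z',\tau)\le-\theta(y-z')\le-\theta\sqrt{d(\tau)/C}.
\]
Hence $t-s\le2\theta^{-1}\sqrt{Cd(s)}$, which fails for $z$ close enough to $y$.

\emph{Step 3.} Fix $t\in(t_1,t_1+\eta]$. By Step~2 with $s=t_1$, the label $y_*$ lies in a cluster $[y_1,y_2]$ at time $t$.

Let $y\in N$, $y<y_1$, be free at time $t$. Let $s\in[t_1,t]$ be maximal such that no cluster meets $(-\infty,y)$ during $[0,s)$. By Proposition~\ref{prop:two}, $Z=X$ on $(-\infty,y]\times[0,s]$, and so $\alpha(\cdot,s)\ge0$ on $(-\infty,y]$. Since $\alpha(\cdot,s)$ is strictly convex on $N$ and $\alpha(y_*,s)\le0$, in fact $\alpha(\cdot,s)>0$ on $(-\infty,y)$.

Suppose that $s<t$. Then $\alpha(y,s)>0$ by Step~2, so $\alpha(\cdot,s)$ has a positive lower bound on $(-\infty,y]$. As $y$ stays free, Lemma~\ref{lem:cluster} excludes clusters in $(-\infty,y)$ for some time beyond $s$. This contradicts maximality, so $s=t$. The same argument applies to free labels $y>y_2$.

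The function $Z(\cdot,t)$ is continuous on $N$ and takes only countably many values on clusters. Hence free labels accumulate at $y_1$ from the left and at $y_2$ from the right. It follows that $\tilde P=P$ and $\tilde Q=Q$ at $(y_1,t)$ and $(y_2,t)$.

\emph{Step 4.} Let $x_0$ be the value of $Z(\cdot,t)$ on $[y_1,y_2]$. Comparing the increments of $P,Q$ and of $\tilde P,\tilde Q$ over this interval, we find
\[
\int_{y_1}^{y_2}e^{X(y,t)-x_0}\dd y=\int_{y_1}^{y_2}e^{x_0-X(y,t)}\dd y=y_2-y_1 .
\]
Thus $\int_{y_1}^{y_2}(\cosh(X-x_0)-1)\dd y=0$, and $X(\cdot,t)$ is constant on $[y_1,y_2]$. This contradicts $\alpha(y_*,t)<0$.
\end{proof}

\begin{remark}
The most obvious selection from the branches is to cut the loops off the curve \eqref{param} at its self-intersections. If a loop $y_1<y<y_2$ is removed at the point $x_0$, then $u_x$ drops there by
\[
\hat v(y_1)-\hat v(y_2)=\int_{y_1}^{y_2}\cosh(X-x_0)\dd y>0 .
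\]
Such a selection has nonnegative momentum and equals $\bar u$ for large $|x|$. By Theorem~\ref{thm:rigid}, it is not a weak solution after a nondegenerate breaking.
\end{remark}

\section{Temporary breaking and the energy}\label{sec:6}

Classical solutions conserve the energy with density $u^2+u_x^2$. The parametric solution conserves it through the folds, since
\[
(\hat u^2+\hat v^2)\alpha=p+\bigl(\hat u\hat v-\tfrac12F\bigr)_y,\qquad p_t=\bigl(P_tQ+\tfrac12F^2\bigr)_y .
\]
Let $u$ be a weak solution equal to $\bar u$ outside $\Omega$. Suppose that $\Omega_t$ is a bounded interval, and that the preimage $I_t$ of its closure under $X(\cdot,t)$ is an interval. The net energy created by $u$ up to time $t$ is then
\begin{equation}\label{Delta}
\Delta(t)=\int_{\Omega_t}(u^2+u_x^2)\dd x-\int_{I_t}(\hat u^2+\hat v^2)\dd X,\qquad\mathrm dX=\alpha\dd y .
\end{equation}

\begin{lemma}\label{lem:ref}
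Let $A_1,A_2,\mu_0>0$. There is a smooth function $\alpha^0$ that equals $1/A_1$ near $-\infty$, $1/A_2$ near $+\infty$, and $\kappa y^2$ near $0$, is positive for $y\ne0$, and has the following property. The solution of \eqref{ode} with $X_0(y)=\int_0^y\alpha^0$ satisfies
\[
\hat v(0,0)=0,\qquad0<\mu:=\kappa\,\hat v_t(0,0)-1<\mu_0 .
\]
\end{lemma}

\begin{proof}
Choose smooth functions $\alpha_1,\alpha_2$ that vanish on $(-\infty,0]$, are positive on $(0,\infty)$, coincide on $[0,1]$, and satisfy $\alpha_j=1/A_j$ near $+\infty$. By adjusting them on a compact subset of $(1,\infty)$, we arrange that $b=\int_0^\infty\exp(-\int_0^y\alpha_j)\dd y$ is the same for $j=1,2$.

Begin with $\alpha^0(y)=\alpha_1(-y-R)+\alpha_2(y-R)$. At $t=0$ we have $F=(R+b)^2-y^2$ on $[-R,R]$, and $F\le C(R+1)$ elsewhere, with $C$ independent of $R$. So, for large $R$,
\[
2\hat v_t(0,0)=\int e^{-|X_0(z)|}\bigl(F(0,0)-F(z,0)\bigr)\dd z>0 .
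\]
Moreover $p(R+1,0)=q(-R-1,0)$. Therefore $p(0,0)=q(0,0)$, and this remains true after adding to $\alpha^0$ any even function supported in $[-R-1,R+1]$. By a uniformly small addition of this kind, we can make $\alpha^0$ positive for $y\ne0$ and equal to $\kappa y^2$ near $0$, with any prescribed $\kappa>0$. The change in $\hat v_t(0,0)$ can be made arbitrarily small, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:energy}
For any $A_1,A_2>0$ there are smooth data satisfying Assumption~\ref{ass:step}, and times $0<t_1<t_2<T$, such that the following holds.
\begin{enumerate}[(i)]
\item The wave breaks nondegenerately at $t_1$. The map $X(\cdot,t)$ has one fold for $t_1<t<t_2$, and $\alpha>0$ again for $t_2<t\le T$.
\item Every weak solution on $[0,T]$ that equals $\bar u$ outside $\Omega$ has $\Delta(t)>0$ on a set of times of positive measure.
\end{enumerate}
\end{theorem}

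\begin{proof}
(i) Take $\alpha^0$ from Lemma~\ref{lem:ref}, and take $\zeta\in C_c^\infty(\R)$ with $\zeta(y)=y$ near $0$. Solve $X_t=F$ with the value $\int_0^y\alpha^0-\eps^2\zeta(y)$ at $t=0$. The vector field in \eqref{ode} is smooth on each space $C_b^k(\R)$, so the solution is smooth in $(y,t,\eps^2)$ for small $t$ and $\eps$. Introduce the variables $s,\tau$ by
\[
y-t/\kappa=\eps\kappa^{-1/2}s,\qquad t=\eps(\kappa/\mu)^{1/2}\tau .
\]
Since $\alpha_t=2\hat v$ and $\hat v_y=\alpha\hat u-1$, Taylor's formula gives, for bounded $s$ and $\tau$,
\begin{equation}\label{taylor}
\alpha=\eps^2(s^2+\tau^2-1)+O(\eps^3),\qquad\hat v=\eps\kappa^{-1/2}(\mu^{1/2}\tau-s)+O(\eps^2).
\end{equation}

The Hessian of $\alpha$ in $(y,t)$ is positive definite in a fixed neighborhood of the origin. Fix a small $\eta>0$. For small $\eps$, the set $\{\alpha\le0\}$ in the strip $|t|\le\eta$ is then a strictly convex oval of diameter $O(\eps)$, and $\nabla\alpha\ne0$ on its boundary. Let $t_1$ and $t_2$ be the extreme values of $t$ on the oval. At $t=-\eta$ we have $\alpha>0$, and by Lemma~\ref{lem:far} the corresponding function $u$ satisfies Assumption~\ref{ass:step}. Taking it as the initial datum, we obtain (i) after a shift of time.

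(ii) We keep the unshifted time. The distributions $u-\bar u$ and $J[u]-j$ are supported in the compact set $\overline\Omega$. Subtract \eqref{cont} from the equation for $u$, and test first with functions of $t$ and then with $x$. Using \eqref{alt} and the identity $F=(\hat u^3+\hat u\hat v^2)\alpha-(\hat u^2\hat v-\frac13\hat v^3)_y$, we get
\begin{gather}
\int_{\Omega_t}u\dd x=\int_{I_t}\hat u\dd X,\label{mass}\\
\int_{t_1}^{t_2}\left(\int_{\Omega_t}u(u^2+u_x^2)\dd x-\int_{I_t}\hat u(\hat u^2+\hat v^2)\dd X\right)\mathrm dt=0.\label{virial}
\end{gather}

The values of $u$ at the ends of $\Omega_t$ are those of $\hat u$ at the ends of $I_t$. Let $k(t)>0$ be their mean, and put
\[
U=u-k,\quad\hat U=\hat u-k,\quad\ell=|\Omega_t|,\quad E=\int_{\Omega_t}u_x^2\dd x,\quad\hat E=\int_{I_t}\hat v^2\dd X,\quad\hat G=\int_{I_t}\hat U\hat v^2\dd X .
\]
By \eqref{taylor}, $\ell\le\int_{I_t}|\alpha|\dd y=O(\eps^3)$, $\hat U=O(\eps^4)$ on $I_t$, and $\hat E=O(\eps^5)$.

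Suppose that $\Delta\le0$ almost everywhere. By \eqref{mass},
\[
\Delta=E-\hat E+\int_{\Omega_t}U^2\dd x-\int_{I_t}\hat U^2\dd X .
\]
Hence $E\le\hat E+O(\eps^{11})$, and $|U|\le C\eps^4+(\ell E)^{1/2}=O(\eps^4)$ on $\Omega_t$. Subtract $\int k\Delta\dd t\le0$ from \eqref{virial} and use \eqref{mass} once more. This gives
\begin{equation}\label{ineq}
\int_{t_1}^{t_2}\left(\int_{\Omega_t}Uu_x^2\dd x-\hat G\right)\mathrm dt\ge-C\eps^{12},
\end{equation}
with $C$ independent of $u$ and $\eps$.

Let $h$ be the primitive of $u_x^2$ that runs from $-E/2$ to $E/2$ across $\Omega_t$. The boundary values of $U$ are opposite. So integration by parts and the Cauchy--Schwarz inequality yield
\[
\int_{\Omega_t}Uu_x^2\dd x=-\int_{\Omega_t}hu_x\dd x\le\left(\ell\int_{\Omega_t}h^2h_x\dd x\right)^{1/2}=\left(\frac{\ell E^3}{12}\right)^{1/2}.
\]

It remains to compute. Fix $|\tau|<1$ and put $\delta=(1-\tau^2)^{1/2}$. As $\eps\to0$, the interval $I_t$ tends to $|s|\le2\delta$, and
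\[
\bigl(\eps^{-3}\kappa^{1/2}\ell,\ \ \eps^{-5}\kappa^{3/2}\hat E,\ \ \eps^{-9}\kappa^{5/2}\hat G\bigr)\longrightarrow(\ell_0,E_0,G_0)
\]
boundedly. The limits are computed from the leading terms of \eqref{taylor}. They depend only on $(\tau,\mu)$, and are continuous up to $\mu=0$. For $\mu=0$ and $\delta=1$ the rescaled quantities are $\mathrm dX=(s^2-1)\dd s$, $\hat v=-s$ and $\hat U=2+s^2/2-s^4/4$ on $[-2,2]$. By homogeneity, for $\mu=0$,
\[
\ell_0=\frac43\delta^3,\qquad E_0=\frac{112}{15}\delta^5,\qquad G_0=\frac{2368}{315}\delta^9 .
\]
Thus $(\ell_0E_0^3/12)^{1/2}<7\delta^9$, while $G_0>7.5\,\delta^9$. Choose first $\mu$ and then $\eps$ small. The left-hand side of \eqref{ineq} is then at most $-\eps^{10}/C$, which is a contradiction.
\end{proof}

\section{Concluding Remarks}

The questions of \cite{KST25} have the following answers. The parametric evolution keeps its meaning after breaking: its single-valued part belongs to a weak solution, and the alternating sum of its branches is a uniform limit of such solutions on bounded time intervals. These solutions pass through a temporary fold and rejoin the classical solution. At a nondegenerate breaking, however, a continuation that rejoins it must give up the sign of the momentum, and cutting off the loops does not produce a solution at all. In general, agreement outside the folds is also incompatible with conservation or dissipation of energy. In this respect the mCH equation differs from the Camassa--Holm equation.

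Some points are not settled here. Theorem~\ref{thm:rigid} does not cover degenerate or simultaneous breaking. Theorem~\ref{thm:energy} does not exclude an energy conserving continuation that leaves the parametric solution on a set larger than $\Omega$. Finally, we do not know whether the solutions of Theorem~\ref{thm:main} can be chosen so that $m$ is a signed measure.

\appendix
\section{Two auxiliary lemmas}\label{app}

The first lemma is a version, for infinite mass, of the familiar description of the one-dimensional continuity equation by monotone maps; compare \cite{NS}.

\begin{lemma}\label{lem:lag}
Let Assumption~\ref{ass:step} hold, and let $u$ be as in Definition~\ref{def:pos}. There is a function $Z$ on $\R\times[0,T]$, nondecreasing in $y$ and uniformly Lipschitz in $t$, such that $Z(\cdot,0)=X_0$, $Z(\cdot,t)_\#\mathrm dy=m(t)$, and $Z_t=c(Z,t)$ almost everywhere.
\end{lemma}

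\begin{proof}
Since $m\ge0$, we have $|u_x|\le u$, and hence $0\le c\le C$. The distribution $Y(\cdot,t)=Y_0-\int_0^tcm\dd s$ has derivative $m(t)$. We identify it with a right-continuous nondecreasing function. From $0\le-Y_t\le CY_x$ we get
\[
Y(x-C(t-s),s)\le Y(x,t)\le Y(x,s),\qquad s<t .
\]
So $Z(y,t)=\inf\{x:Y(x,t)>y\}$ is finite, carries $\mathrm dy$ to $m(t)$, and satisfies $0\le Z(y,t)-Z(y,s)\le C(t-s)$.

Integrate a test function $\varphi(x)$ over the region between the graphs of $Y(\cdot,t)$ and $Y(\cdot,s)$, in the two possible orders. This gives
\[
\int_s^t\!\!\int\varphi(Z)\,c(Z,\tau)\dd y\dd\tau=\int_s^t\!\!\int\varphi(Z)\,Z_t\dd y\dd\tau .
\]
For $y<z$, the derivative of the Lipschitz function $Z(z,\cdot)-Z(y,\cdot)$ vanishes almost everywhere on its zero set. By Fubini's theorem, for almost every $t$ the function $Z_t(\cdot,t)$ is essentially constant on each interval where $Z(\cdot,t)$ is constant. Off these intervals $Z(\cdot,t)$ is injective. So $Z_t(\cdot,t)$ agrees almost everywhere with a Borel function of $Z(\cdot,t)$, and the identity above identifies this function as $c(\cdot,t)$.
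\end{proof}

The second lemma is a uniqueness theorem for the $t$-equation in \eqref{lax}, with $\zeta=1/\lambda$. Its proof is a Liouville argument of the kind used for the Borg--Marchenko theorem \cite{Be}.

\begin{lemma}\label{lem:inv}
Let $W$ and $\tilde W$ be Lipschitz off-diagonal $2\times2$ matrix functions on $[0,T]$. Let $\Psi$ solve $\Psi_t=(\zeta^2\sigma_3+\zeta W)\Psi$ with $\Psi(0,\zeta)=I$, and define $\tilde\Psi$ likewise. If $\Psi(T,\zeta)=\tilde\Psi(T,\zeta)$ for all $\zeta$, then $W=\tilde W$.
\end{lemma}

\begin{proof}
For large $|\zeta|$, the substitution $\Psi=G\Phi$ with $G=I-\sigma_3W/(2\zeta)$ gives $\Phi_t=(\zeta^2\sigma_3+O(1))\Phi$. Hence $K=\tilde G^{-1}\tilde\Psi\Psi^{-1}G$ satisfies
\[
K_t=\zeta^2[\sigma_3,K]+O(|K|),
\]
and $K$ is bounded at $t=0$ and at $t=T$, uniformly in $\zeta$.

Let $\Re\zeta^2>0$. Integrating the equation for $K_{12}$ backward from $T$, we get
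\[
\sup_t|K_{12}|\le C+\frac{C}{\Re\zeta^2}\sup_t|K| .
\]
Integrating the other three equations forward and using Gronwall's inequality, we get $\sup_t|K|\le C+C\sup_t|K_{12}|$. So $K$ is uniformly bounded when $\Re\zeta^2$ is large and positive. When it is large and negative, exchange the roles of $K_{12}$ and $K_{21}$. When $|\Re\zeta^2|$ is bounded, Gronwall's inequality applies directly.

Thus, for each $t$, the entire function $\tilde\Psi\Psi^{-1}$ is bounded. It equals $I$ at $\zeta=0$, so $\tilde\Psi=\Psi$ and $\tilde W=W$.
\end{proof}

\end{document}
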